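# The optimal range of interior $W^{2,p}$ estimates for fully nonlinear elliptic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition on a class of model equations $G(D^2h)=0$ for Caffarelli's $W^{2,p}$ theory to hold for nearby equations $F(D^2u,x)=f$. If the solutions of the model equations merely belong to $W^{2,q}_{\rm loc}$, with no estimate assumed, then $W^{2,p}$ estimates hold for
$$n-n(n-1)\lambda/\Lambda<p<p_+,\qquad\text{where } p_+>q .$$
The upper endpoint is optimal for every model class. The lower endpoint, which can be smaller than $n/2$, is optimal for the given ellipticity constants. We also show that $p_+=\infty$ is equivalent to a subquadratic Liouville theorem.

## 1. Introduction

Consider
$$F(D^2u,x)=f\quad\text{in }B_1\subset\mathbb R^n,\qquad n\ge2, \tag{1.1}$$
where $F$ is measurable in $x$, $F(0,x)=0$, and
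$$\lambda\|Y\|\le F(X+Y,x)-F(X,x)\le\Lambda\|Y\|\qquad (X,Y\in S(n),\ Y\ge0). \tag{1.2}$$
Here $S(n)$ is the space of symmetric matrices with the operator norm. Necessarily $\Lambda\ge n\lambda$. Put
$$p_0=n-n(n-1)\lambda/\Lambda\in[1,n).$$

### 1.1. Known results

Caffarelli [4, 5] proved interior $W^{2,p}$ estimates for $p>n$ when the frozen equations have $C^{1,1}$ estimates and $F$ has small mean oscillation in $x$. Escauriaza [11] reached $p>n-\varepsilon_0$. Krylov [14], Pimentel–Teixeira [17] and Huang [12] required convexity or $C^{1,1}$ estimates only asymptotically, for large Hessians.

The weakest regularity hypothesis on the frozen equations that I know of is due to Li and Zhang [15]. They assume a uniform $W^{2,q}$ estimate and obtain the range $n-\varepsilon_0<p<q$.

Pucci conjectured that the maximum principle holds with right-hand side in $L^p$ for $p>\max\{n/2,p_0\}$. This was proved in the plane in [2], and recently in all dimensions by Chen–Trudinger–Wang [9] and Hung–Wu [13]. Inserting it into the earlier proofs improves $n-\varepsilon_0$ accordingly, and I regard that improvement as known; see also Dong–Kitano [10] on the relation between the critical exponents. The benchmark is therefore:

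> A uniform $W^{2,q}$ estimate for the frozen equations gives $W^{2,p}$ estimates for $\max\{n/2,p_0\}<p<q$.

We improve this in four ways.

1. The uniform estimate is replaced by membership of the model solutions in $W^{2,q}_{\rm loc}$. This condition is also necessary.
2. The range of $p$ reaches and passes $q$.
3. The restriction $p>n/2$ is removed, and the estimate is shown to fail in general for every $1<p\le p_0$. For $p\le n/2$ I know only of perturbative, Cordes-type results.
4. $C^{1,\alpha}$ regularity, or a Liouville theorem, can replace all hypotheses on second derivatives.

### 1.2. Setting

We allow a general ellipticity class. Let $\mathcal A$ be a compact convex set of positive definite matrices containing a multiple of $I$, and set
$$\mathcal P^+(X)=\max_{A\in\mathcal A}\operatorname{tr}(AX),\qquad \mathcal P^-(X)=\min_{A\in\mathcal A}\operatorname{tr}(AX).$$
Let $\mathcal E$ be the set of $G:S(n)\to\mathbb R$ with $G(0)=0$ and
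$$\mathcal P^-(X-Y)\le G(X)-G(Y)\le\mathcal P^+(X-Y).$$
It is compact under locally uniform convergence. We assume $F(\cdot,x)\in\mathcal E$ for a.e. $x$. Condition (1.2) is the case
$$\mathcal A=\mathcal A_{\lambda,\Lambda}:=\{A\ge\lambda I,\ \operatorname{tr}A\le\Lambda\},$$
because it says exactly that $F$ is Lipschitz in $X$ with gradient in this set.

**The lower exponent.** Call $\sigma\in[1,\infty)$ *admissible* if
$$\|v\|_{L^1(B_1)}\le C\|\operatorname{tr}(AD^2v)\|_{L^\sigma(B_1)}$$
for all measurable $A:B_1\to\mathcal A$ and all $v\in C^2(\overline B_1)$ vanishing on $\partial B_1$. Let $p_-=p_-(\mathcal A)$ be the infimum of the admissible exponents. Every exponent for which the Aleksandrov–Bakelman–Pucci estimate holds is admissible, so $p_-\le n$.

**Solutions.** A *solution* of (1.1) is either of the following:

- a strong solution in $W^{2,s}_{\rm loc}$ for some $s>p_-$;
- a continuous $L^\mu$-viscosity solution in the sense of [6], with $f\in L^\mu_{\rm loc}$, for some finite $\mu>\max\{p_-,n/2\}$.

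Our constants do not depend on $s$ or $\mu$. Ordinary viscosity solutions of $G(D^2h)=0$ are included [6, Proposition 2.9].

**Model classes.** Write $G_t(X)=G(tX)/t$. A *model class* is a nonempty closed set $\mathcal G\subset\mathcal E$ invariant under $G\mapsto G_t$ for all $t>0$. A single positively homogeneous operator, such as an Isaacs operator, is an example. A *$\mathcal G$-solution* is a viscosity solution of $G(D^2h)=0$ in an open set, for some $G\in\mathcal G$.

Let $\langle g\rangle_B$ denote the mean of $g$ over $B$. Our closeness hypothesis has parameters $\beta,r_0>0$ and $K\ge0$.

**(H)** For every ball $B\subset B_1$ of radius at most $r_0$ and every $t>K$, there is $G\in\mathcal G$ such that
$$\langle|F(X,\cdot)-G(X)|\rangle_B\le\beta t\qquad\text{for all }\|X\|\le t .$$

### 1.3. Results

**Theorem A.** *Every model class has an exponent $p_+=p_+(\mathcal G)\in(0,\infty]$ with the following properties.*

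*(a) Let $1<p<p_+$, $p\le m<\infty$ and $m>p_-$. There is $\beta=\beta(\mathcal A,\mathcal G,p,m)>0$ such that, under (H), every solution $u\in L^1(B_1)$ of (1.1) with $f\in L^m(B_1)$ belongs to $W^{2,p}(B_{1/2})$, and*
$$\|u\|_{W^{2,p}(B_{1/2})}\le C\big(\|u\|_{L^1(B_1)}+\|f\|_{L^m(B_1)}+K\big), \tag{1.3}$$
*where $C=C(\mathcal A,\mathcal G,p,m,r_0)$. In particular, one can take $m=p$ whenever $p_-<p<p_+$.*

*(b) If $p_+<\infty$, some $\mathcal G$-solution does not belong to $W^{2,\max\{1,p_+\}}_{\rm loc}$.*

*Consequently, for $1\le q<\infty$,*
$$\text{every $\mathcal G$-solution belongs to }W^{2,q}_{\rm loc}\iff q<p_+ . \tag{1.4}$$

**Theorem B.** *We have $p_-(\mathcal A_{\lambda,\Lambda})=p_0$. For any $\mathcal A$, the estimate*
$$\|D^2u\|_{L^p(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+\|\mathcal P^+(D^2u)\|_{L^p(B_1)}\big),\qquad u\in C^2(\overline B_1), \tag{1.5}$$
*holds for $p_-<p<\infty$ and fails for $1<p<p_-$. For $\mathcal A_{\lambda,\Lambda}$ it also fails at $p=p_0$, if $p_0>1$.*

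**Theorem C.** *There is $\varepsilon=\varepsilon(\mathcal A)>0$ with the following property. Let $0<\alpha<1$, and assume one of the following:*

*(i) every $\mathcal G$-solution is in $C^{1,\alpha}_{\rm loc}$;*

*(ii) every $\mathcal G$-solution on $\mathbb R^n$ with $|h(x)|\le C(1+|x|)^{1+\alpha}$ is affine.*

*Then $p_+\ge\varepsilon\frac{2-\alpha}{1-\alpha}$. Conversely, if $p_+>\frac n{1-\alpha}$, then (i) and (ii) both hold. Thus $p_+=\infty$ if and only if (ii) holds for every $\alpha<1$.*

The first corollary strengthens the main theorem of [15] under its own hypotheses.

**Corollary D.** *Assume (1.2) and let $1<q<\infty$. Suppose that for a.e. $x_0$, all viscosity solutions $h\in C(\overline B_1)$ of $F(D^2h,x_0)=0$ satisfy*
$$\|h\|_{W^{2,q}(B_{1/2})}\le c_e\|h\|_{L^\infty(\partial B_1)}. \tag{1.6}$$
*There is $\delta_0=\delta_0(n,\lambda,\Lambda,q,c_e)>0$ such that (1.3) holds with $m=p$ and $K=0$ for every*
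$$p_0<p<q+\delta_0,$$
*provided that*
$$\Big\langle\sup_{X\ne0}\frac{|F(X,\cdot)-F(X,x_0)|}{\|X\|}\Big\rangle_{B_r(x_0)}\le\beta_0\qquad\text{whenever }B_r(x_0)\subset B_1 .$$
*The constants $\beta_0>0$ and $C$ depend only on $n,\lambda,\Lambda,q,c_e,p$.*

**Corollary E.** *Let $F\in\mathcal E$ and $p_-<p<\infty$. Let $\mathcal G$ be the set of subsequential limits of $F_t$ as $t\to\infty$. The estimate*
$$\|u\|_{W^{2,p}(B_{1/2})}\le C\big(1+\|u\|_{L^1(B_1)}+\|f\|_{L^p(B_1)}\big)$$
*holds for all solutions of $F(D^2u)=f$ if and only if every $\mathcal G$-solution is in $W^{2,p}_{\rm loc}$.*

Finite values of $p_+$ occur for $n\ge5$, by the singular solutions of [16]. The lower endpoint is optimal for the ellipticity class, not for each individual operator. The constants come from compactness and are not explicit.

**Sources of the ideas.** The good-$\lambda$ scheme is Caffarelli's, and the maximal function below is a dyadic version of Calderón's. Proposition 3.3 is modelled on Pliss's lemma and Furstenberg's construction of microsets; see [3, Chapter 2]. Sobral and Teixeira [20] recently obtained uniform $C^{2,\alpha}$ estimates from everywhere twice differentiability, and (1.4) is a Sobolev-scale statement in the same spirit. The computation of $p_-$ rests on [13].

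## 2. Notation and standard tools

Set $R=4\sqrt n$, $Q_0=[-\frac12,\frac12)^n$ and $\Omega=B_{3R/4}$. For a cube $Q$ with centre $x_Q$ and side $r_Q$, let $\hat Q=B_{Rr_Q}(x_Q)$ and
$$E(u,Q)=r_Q^{-2}\min_{\ell\text{ affine}}\langle|u-\ell|\rangle_{\hat Q}.$$
This is a seminorm in $u$. For a quadratic polynomial $\pi$, the value $E(\pi,Q)$ does not depend on $Q$.

If $Q'$ is the dyadic parent of $Q$, then $\hat Q\subset\hat Q'$, so
$$E(u,Q)\le L\,E(u,Q'),\qquad L=2^{n+2}. \tag{2.1}$$
If $Q\subsetneq Q_0$ is dyadic and $x\in Q$, then
$$\hat Q\subset B_{9Rr_Q/8}(x)\subset\Omega. \tag{2.2}$$

For $x\in Q$ define
$$N^Qu(x)=\sup\{E(u,Q'):\ x\in Q'\subsetneq Q,\ Q'\text{ dyadic}\},\qquad N=N^{Q_0}.$$
Let $N_k$ be defined like $N$, using only cubes of side at least $2^{-k}$. Convergence $u_j\to u$ in $L^1(\Omega)$ implies $N_ku_j\to N_ku$ uniformly.

For $\tau>0$ with $\tau\ge E(u,Q)$, and a minimizing $\ell$, set
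$$u_{Q,\tau}(y)=\frac{(u-\ell)(x_Q+r_Qy)}{\tau r_Q^2}.$$
Then $\langle|u_{Q,\tau}|\rangle_{B_R}\le1$ and $Nu_{Q,\tau}(y)=\tau^{-1}N^Qu(x_Q+r_Qy)$. The rescaled equation has operator $\tau^{-1}F(\tau X,x_Q+r_Qy)$ and right-hand side $\tau^{-1}f(x_Q+r_Qy)$.

Let $\mathcal S$ be the set of $\mathcal G$-solutions $h$ in $B_R$ with $\langle|h|\rangle_{B_R}\le1$. It is invariant under these rescalings for dyadic $Q\subset Q_0$.

A *supersolution* is a continuous viscosity solution of $\mathcal P^-(D^2v)\le0$. Its negative is a *subsolution*. We use four known facts, in which $\varepsilon=\varepsilon(\mathcal A)\in(0,1]$.

**(T1) Local maximum principle and weak Harnack inequality** [5, Theorem 4.8]. A subsolution in $B_{2r}$ satisfies $\sup_{B_r}v\le C\langle v^+\rangle_{B_{2r}}$. A nonnegative supersolution in $B_{2r}$ that is at least $1$ on half of $B_r$ is at least $c>0$ on $B_r$.

Together with Hölder estimates and stability, this shows that $\mathcal S$ is compact under locally uniform convergence.

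**(T2) The $W^{2,\varepsilon}$ estimate** [5, Lemma 7.8], [1, Proposition 3.1]. Let $v$ be a supersolution with $|v|\le1$ in $\Omega$, and let $t>0$. For $x\in Q_0$ outside a set of measure $Ct^{-\varepsilon}$, there is an affine $\ell$ with $\ell(x)=v(x)$ and $v\ge\ell-t|\cdot-x|^2$ in $\Omega$.

**(T3) The $W^{3,\varepsilon}$ estimate** [8], [1, Lemma 5.2]. Let $h\in\mathcal S$ and $t>0$. For $x\in Q_0$ outside a set of measure $Ct^{-\varepsilon}$, there is a quadratic polynomial $\pi_x$ with
$$|h-\pi_x|\le t|\cdot-x|^3\quad\text{in }\Omega .$$
This follows by applying (T2) to $\pm\partial_ih$ and needs no smoothness or convexity of the operator. If $h$ solves $G(D^2h)=0$, then $G(D^2\pi_x)=0$.

**(T4) Convex equations** [5, Chapters 6–9], [18]. Solutions of $\mathcal P^+(D^2h)=0$ have interior $C^{2,\alpha}$ estimates. For a ball $B$ and $g\in C^\infty(\overline B)$, the problem
$$\mathcal P^+(D^2\phi)=-g\ \text{ in }B,\qquad\phi=0\ \text{ on }\partial B \tag{2.3}$$
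has a solution in $C^2(\overline B)$. For $n<\mu<\infty$ and $\phi\in C^2(\overline B_1)$,
$$\|\phi\|_{W^{2,\mu}(B_{1/2})}\le C\big(\|\phi\|_{L^1(B_1)}+\|\mathcal P^+(D^2\phi)\|_{L^\mu(B_1)}\big). \tag{2.4}$$
The last estimate combines Theorems 7.1 and 4.8 of [5].

By measurable selection, the solution of (2.3) satisfies $\operatorname{tr}(AD^2\phi)=-g$ for some measurable $A$ with values in $\mathcal A$. If $g\ge0$, then $\phi$ is superharmonic and nonnegative, because $\mathcal A$ contains a multiple of $I$.

## 3. The upper exponent is attained

Define
$$\omega(T)=\sup_{h\in\mathcal S}|\{Nh>T\}|,\qquad p_+=\sup\Big\{s\ge0:\ \sup_{T\ge1}T^s\omega(T)<\infty\Big\}.$$
Positivity of $p_+$ is checked in Section 6.

**Lemma 3.1.** *For $h\in\mathcal S$, $k\ge1$ and $s>0$,*
$$|\{Nh>N_kh+s\}|\le C(2^ks)^{-\varepsilon}.$$
*Consequently, $h_j\to h$ in $\mathcal S$ implies $Nh_j\to Nh$ in measure.*

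*Proof.* At a point $x$ given by (T3), every dyadic $Q\subsetneq Q_0$ containing $x$ satisfies
$$|E(h,Q)-E(\pi_x,Q)|\le Ctr_Q .$$
Since $E(\pi_x,Q)$ is independent of $Q$, we get $Nh(x)\le N_kh(x)+2Ct2^{-k}$. Choose $t=2^ks/(2C)$. The last assertion follows because $N_kh_j\to N_kh$ uniformly for each $k$. ∎

**Lemma 3.2.** *If $h\in\mathcal S$, $T\ge1$ and $U\ge LT$, then*
$$|\{Nh>U\}|\le|\{Nh>T\}|\;\omega\big(U/(LT)\big).$$

*Proof.* The set $\{Nh>T\}$ is the disjoint union of the maximal dyadic cubes $Q$ with $E(h,Q)>T$. These are proper subcubes, since $E(h,Q_0)\le1$. By (2.1), each such cube and all its ancestors have $E\le LT\le U$. Hence $Q\cap\{Nh>U\}=\{N^Qh>U\}$. Apply the definition of $\omega$ to $h_{Q,LT}\in\mathcal S$ and sum over $Q$. ∎

**Proposition 3.3.** *If $p_+<\infty$, there is one function $h\in\mathcal S$ such that*
$$|\{Nh\ge T\}|\ge(LT)^{-p_+}\qquad\text{for all }T\ge1. \tag{3.1}$$

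*Proof.* Fix $s>p_+$ and $T_1\ge1$. We claim that some $h\in\mathcal S$ satisfies
$$|\{Nh>T\}|\ge(LT)^{-s}\qquad\text{for all }T\in[1,T_1].$$
Otherwise, each $h\in\mathcal S$ has a level $T_h\in[1,T_1]$ with $|\{Nh>T_h\}|<(LT_h)^{-s}$.

Put $C_0=(LT_1)^s$. The bound $\omega(U)\le C_0U^{-s}$ is trivial for $U\le LT_1$. Suppose it holds for $U\le V$, where $V\ge LT_1$. For $V<U\le LV$ and every $h\in\mathcal S$, Lemma 3.2 gives
$$|\{Nh>U\}|\le(LT_h)^{-s}\,C_0\Big(\frac U{LT_h}\Big)^{-s}=C_0U^{-s}.$$
By induction the bound holds for all $U$. This contradicts $s>p_+$ and proves the claim.

Apply the claim with $s=p_++1/j$ and $T_1=j$ to obtain $h_j$. A subsequence converges to some $h\in\mathcal S$. By Lemma 3.1,
$$|\{Nh\ge T\}|\ge\limsup_j|\{Nh_j>T\}|\ge(LT)^{-p_+}.\qquad∎$$

**Proof of Theorem A(b).** Let $h$ satisfy (3.1), and put $q=\max\{1,p_+\}$. Suppose that $h\in W^{2,q}(\Omega)$. Poincaré's inequality gives
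$$Nh\le C\,M(|D^2h|\mathbf 1_\Omega),$$
where $M$ is the uncentred Hardy–Littlewood maximal operator. Therefore $T^q|\{Nh\ge T\}|\to0$ as $T\to\infty$. For $q=1$ this uses the bound $T|\{Mg>T\}|\le C\int_{\{|g|>T/2\}}|g|$. This contradicts (3.1). ∎

## 4. Proof of Theorem A(a)

When $p\le n/2$, smallness of $f$ in $L^p$ gives no uniform approximation of $u$ by a model solution. We instead trap $u$ between a subsolution and a supersolution that are close in $L^1$.

Call $\mu>\max\{p_-,n/2\}$ *regular* if (2.4) holds. Every finite $\mu>n$ is regular. At the end of the section we show that all finite $\mu>\max\{p_-,n/2\}$ are regular.

Given a regular $\mu$, a *barrier* for $g\in L^\mu(B_R)$ is a function $\phi\in W^{2,\mu}_{\rm loc}(B_R)$ with
$$\phi\ge0,\qquad\mathcal P^+(D^2\phi)\le-|g|\quad\text{a.e.}$$
Barriers are continuous and superharmonic. The sum of barriers for $g_1$ and $g_2$ is a barrier for $|g_1|+|g_2|$.

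**Lemma 4.1.** *Let $\mu$ be regular.*

*(a) If $p_-<\sigma\le\mu$, every $g\in L^\mu(B_R)$ has a barrier with $\|\phi\|_{L^1(B_R)}\le C(\mathcal A,\sigma)\|g\|_{L^\sigma(B_R)}$.*

*(b) Let $u$ be an $L^\mu$-viscosity solution of $F(D^2u,x)=f$ in $B_R$. Let $\pi$ be a quadratic polynomial and $\phi$ a barrier for $f-F(D^2\pi,\cdot)$. Then both functions $\phi\pm(u-\pi)$ are supersolutions.*

*Proof.* (a) Take smooth $g_k\ge0$ converging to $|g|$ in $L^\mu$, and solve (2.3) in $B_R$. Admissibility gives $\|\phi_k\|_{L^1}\le C\|g_k\|_{L^\sigma}$. By (2.4), the $\phi_k$ are bounded in $W^{2,\mu}_{\rm loc}$. A weak limit is a barrier, since $\mathcal P^+$ is convex.

(b) Suppose $\psi\in C^2$ touches $\phi+u-\pi$ from below at a point near which $\mathcal P^-(D^2\psi)\ge\theta>0$. Then $\pi+\psi-\phi\in W^{2,\mu}_{\rm loc}$ touches $u$ from below. Almost everywhere nearby,
$$F(D^2(\pi+\psi-\phi),x)\ge F(D^2\pi,x)+\mathcal P^-(D^2\psi)-\mathcal P^+(D^2\phi)\ge f+\theta .$$
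This contradicts the definition of an $L^\mu$-viscosity solution. The other sign is symmetric. ∎

**Lemma 4.2.** *Let $\phi\ge0$ be superharmonic in $B_R$, and suppose both $\phi\pm w$ are supersolutions. If $\langle|w|+\phi\rangle_{B_R}\le\eta$, then*
$$|\{Nw>1\}|\le C\eta^{\varepsilon/2}.$$

*Proof.* By homogeneity, it suffices to take $\eta=1$ and prove $|\{Nw>Ct^2\}|\le Ct^{-\varepsilon}$ for $t\ge1$.

Put $a_\pm=\phi\pm w$. By (T1), $a_\pm\ge-C$ in $\Omega$. Thus $\min\{a_\pm,t\}$ are supersolutions bounded by $Ct$ in $\Omega$. Also $|\{a_\pm\ge t\}|\le C/t$. By (T2), for $x\in Q_0$ outside a set of measure $Ct^{-\varepsilon}$, there are affine functions $\ell_\pm$ with $\ell_\pm(x)=a_\pm(x)$ and
$$b_\pm:=a_\pm-\ell_\pm+Ct^2|\cdot-x|^2\ge0\quad\text{in }\Omega .$$
Since $a_++a_-=2\phi$ is superharmonic,
$$\langle b_++b_-\rangle_{B_r(x)}\le2Ct^2r^2\qquad\text{whenever }B_r(x)\subset\Omega .$$
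Moreover, $|2w-(\ell_+-\ell_-)|=|b_+-b_-|\le b_++b_-$. By (2.2), $Nw(x)\le C't^2$. ∎

**Proposition 4.3.** *Given $\sigma>p_-$ and $T,\eta>0$, there is $\delta\in(0,1)$ with the following property. Let $u$ solve $F(D^2u,x)=f$ near $\overline B_R$, either as a strong solution or as a viscosity solution with a regular exponent $\mu\ge\sigma$. Suppose that*
$$\langle|u|\rangle_{B_R}\le1,\qquad\langle|f|^\sigma\rangle_{B_R}^{1/\sigma}\le\delta,$$
*and that for some $G\in\mathcal G$,*
$$\langle|F(X,\cdot)-G(X)|\rangle_{B_R}\le\delta\qquad\text{for }\|X\|\le1/\delta .$$
*Then $|\{Nu>T+2\}|\le\omega(T)+\eta$.*

*Proof.* Suppose $u_j,F_j,f_j,G_j$ satisfy the hypotheses with $\delta=1/j$, but
$$|\{Nu_j>T+2\}|>\omega(T)+\eta. \tag{4.1}$$
We may assume $G_j\to G\in\mathcal G$. For each $X$, the functions $F_j(X,\cdot)$ are uniformly bounded and tend to $G(X)$ in $L^1$, hence in $L^\sigma$.

*Step 1: barriers.* We may assume that each $u_j$ is a viscosity solution with a regular exponent $\mu_j\ge\sigma$, and that $f_j$ has a barrier $\phi_j$ with $\phi_j\to0$ in $L^1$. For viscosity solutions this is Lemma 4.1(a).

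If $u_j$ is a strong solution in $W^{2,s}$, replace it by a smooth $\tilde u$ that is sufficiently close in $W^{2,s}(B_R)$ and has $\langle|\tilde u|\rangle_{B_R}\le1$. The strict inequality (4.1) persists by Fatou's lemma. The function $\tilde f=F_j(D^2\tilde u,\cdot)$ is bounded and as close to $f_j$ in $L^s$ as we wish. For $\mu_j>\max\{n,s,\sigma\}$, the function $\tilde u$ is an $L^{\mu_j}$-viscosity solution with right-hand side $\tilde f$. Write
$$|\tilde f|=\min\{|\tilde f|,|f_j|\}+(|\tilde f|-|f_j|)^+ .$$
Apply Lemma 4.1(a) to these two bounded terms, with exponents $\sigma$ and $s$ respectively, and add the barriers. This completes the reduction.

By Lemma 4.1 again, for each quadratic polynomial $\pi$ with $G(D^2\pi)=0$ there are superharmonic functions $\phi_j^\pi\ge0$ such that
$$\phi_j^\pi\to0\ \text{ in }L^1(B_R),\qquad\phi_j^\pi\pm(u_j-\pi)\ \text{ are supersolutions}. \tag{4.2}$$

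*Step 2: compactness.* The function $\underline u_j=u_j-\phi_j$ is a subsolution, $\overline u_j=u_j+\phi_j$ is a supersolution, and $\underline u_j\le\overline u_j$. By (T1), $\underline u_j\le C$ and $\overline u_j\ge-C$ on compact sets. For concentric balls set
$$O(r)=\sup_{B_r(z)}\underline u_j-\inf_{B_r(z)}\overline u_j .$$
The functions $\sup_{B_{2r}(z)}\underline u_j-\underline u_j$ and $\overline u_j-\inf_{B_{2r}(z)}\overline u_j$ are nonnegative supersolutions in $B_{2r}(z)$. Their sum is at least $O(2r)$, so one of them is at least $O(2r)/2$ on half of $B_r(z)$. By (T1), $O(r)^+\le(1-c)O(2r)^+$.

Hence, on each closed ball $B'\subset B_R$,
$$\underline u_j(y)-\overline u_j(x)\le C'|x-y|^\theta\qquad(x,y\in B'),$$
with $C'$ and $\theta\in(0,1)$ independent of $j$. The functions
$$v_j(x)=\sup_{y\in B'}\big(\underline u_j(y)-C'|x-y|^\theta\big)$$
are uniformly Hölder continuous and lie between $\underline u_j$ and $\overline u_j$ on $B'$. Thus $|v_j-u_j|\le\phi_j$, and in particular $v_j$ is bounded in $L^1(B')$. By Arzelà–Ascoli, a subsequence of $u_j$ converges in $L^1_{\rm loc}(B_R)$ to a continuous function $h$ with $\langle|h|\rangle_{B_R}\le1$.

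*Step 3: the limit equation.* A continuous $L^1_{\rm loc}$ limit $w$ of supersolutions $w_j$ is a supersolution. Indeed, applying (T1) to $\min_{\overline B}w-w_j$ on small balls $B$ shows that $(w-w_j)^+\to0$ locally uniformly. Together with a.e. convergence of a subsequence, this identifies $w$ as the lower half-relaxed limit, and the usual stability theorem applies.

By (4.2), both $\pm(h-\pi)$ are therefore supersolutions whenever $G(D^2\pi)=0$.

Suppose a test function with Hessian $X$ touches $h$ from below and $G(X)>0$. Choose $a>0$ with $G(X-aI)=0$, and take $D^2\pi=X-aI$. Then $\mathcal P^-(aI)\le0$, which is false. Touching from above is symmetric. So $G(D^2h)=0$ and $h\in\mathcal S$.

*Step 4: small scales.* Fix a large $k$ and apply (T3) with $t=2^{k/2}$. Call a dyadic cube $Q$ of side $2^{-k}$ *good* if it contains a nonexceptional point, and let $\pi_Q$ be the polynomial at that point. The other cubes have total measure at most $C2^{-k\varepsilon/2}$.

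For a good cube, $G(D^2\pi_Q)=0$ and
$$r_Q^{-2}\sup_{\hat Q}|h-\pi_Q|\le C2^{-k/2}.$$
There are finitely many such cubes. So for all large $j$, each of them satisfies
$$r_Q^{-2}\big\langle|u_j-\pi_Q|+\phi_j^{\pi_Q}\big\rangle_{\hat Q}\le2C2^{-k/2}.$$
By Lemma 4.2, rescaled, $N^Q(u_j-\pi_Q)\le1$ outside a subset of $Q$ of measure $C2^{-k\varepsilon/4}|Q|$. At the remaining points,
$$N^Qu_j\le1+E(\pi_Q,Q)\le1+E(h,Q)+C2^{-k/2}\le Nh+2 .$$
On $Q$ we have $Nu_j=\max\{N_ku_j,N^Qu_j\}$, and $N_ku_j\to N_kh$ uniformly. Hence
$$\limsup_j|\{Nu_j>Nh+2\}|\le C2^{-k\varepsilon/4}.$$
Letting $k\to\infty$ gives $\limsup_j|\{Nu_j>T+2\}|\le|\{Nh>T\}|\le\omega(T)$, contrary to (4.1). ∎

**Proof of Theorem A(a).** For a viscosity solution we may assume $\mu\ge m$, since increasing $\mu$ shrinks the class of test functions. Assume for now that $\mu$ is regular, or that $u$ is a strong solution.

Choose $\sigma\in(p_-,m)$. Since $p<p_+$, there is $T\ge1$ such that
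$$J^p\omega(T)\le\tfrac14,\qquad J=L(T+2).$$
Take $\delta$ from Proposition 4.3 with $\eta=J^{-p}/4$, and set $\beta=\delta^2$.

Cover $\overline B_{1/2}$ by the interiors of finitely many cubes $Q$ whose balls $\hat Q$ lie in $B_{3/4}$ and have radius at most $r_0$. The rescaling $u\mapsto r_Q^{-2}u(x_Q+r_Q\,\cdot)$ reduces the problem to $Q_0$, with (H) valid in every ball contained in $B_R$. Put
$$g=\big(M(|f|^\sigma\mathbf 1_{B_R})\big)^{1/\sigma},\qquad t_0=E(u,Q_0)+K .$$
We claim that for $t>t_0$,
$$|\{Nu>Jt\}|\le\tfrac12J^{-p}|\{Nu>t\}|+|Q_0\cap\{g>\delta t\}|. \tag{4.3}$$

Let $Q$ be a maximal dyadic cube with $E(u,Q)>t$. Then $E(u,Q)\le\tau:=Lt$. If $Q\not\subset\{g>\delta t\}$, we have $\langle|f|^\sigma\rangle_{\hat Q}^{1/\sigma}\le\delta\tau$. Hypothesis (H) in $\hat Q$, at level $\tau/\delta>K$, gives $G\in\mathcal G$ with
$$\langle|F(X,\cdot)-G(X)|\rangle_{\hat Q}\le\delta\tau\qquad\text{for }\|X\|\le\tau/\delta .$$
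Proposition 4.3 therefore applies to $u_{Q,\tau}$, with model operator $G_\tau$. It gives $|Q\cap\{Nu>Jt\}|\le\frac12J^{-p}|Q|$. Summing over $Q$ proves (4.3).

Multiply (4.3) by $pJ^pt^{p-1}$ and integrate over $(t_0,V)$. Absorb the first term on the right and let $V\to\infty$. Since $p\le m$ and $\sigma<m$, the maximal theorem gives
$$\|Nu\|_{L^p(Q_0)}\le C\big(t_0+\|g\|_{L^p(Q_0)}\big)\le C\big(t_0+\|f\|_{L^m(B_R)}\big).$$
The mollification $u^{(k)}$ of $u$ at scale $2^{-k}$ satisfies $|D^2u^{(k)}|\le C\,Nu$ in $Q_0$, because mollified affine functions have zero Hessian. As $p>1$, we obtain $\|D^2u\|_{L^p}\le C\|Nu\|_{L^p}$ on the interior of $Q_0$. Summing over the cover and interpolating the lower derivatives yields (1.3).

It remains to remove the assumption that $\mu$ is regular. For $\mathcal G=\{\mathcal P^+\}$, (T4) gives $Nh\le C$ on $\mathcal S$, so $p_+=\infty$. The case of strong solutions, already proved, now gives (2.4) for every finite $\mu>p_-$. Thus every finite $\mu>\max\{p_-,n/2\}$ is regular. ∎

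## 5. The lower exponent: proof of Theorem B

We have just seen that (1.5) holds for $p>p_-$. The following reduction will be used twice.

**Lemma 5.1.** *The exponent $\sigma$ is admissible if $\|\phi\|_{L^1}\le C\|g\|_{L^\sigma}$ for all solutions of (2.3) in $B_1$ with smooth $g>0$.*

*Proof.* Let $v\in C^2(\overline B_1)$ vanish on the boundary. The function $d=\min_{A\in\mathcal A}|\operatorname{tr}(AD^2v)|$ is continuous. If $g>d$ is smooth, then $\mathcal P^+(\pm D^2v)\ge-d>\mathcal P^+(D^2\phi)$. By comparison, $|v|\le\phi$. Let $g\to d$ uniformly. ∎

### 5.1. Every $\sigma>p_0$ is admissible for $\mathcal A_{\lambda,\Lambda}$

Let $\phi$ be as in Lemma 5.1, and put $w=-\phi$ and $\kappa=\lambda/\Lambda$. Then $\Delta w\ge0$, the outer normal derivative satisfies $w_\nu\ge0$, and
$$\|w\|_{L^1}=\int_{B_1}\frac{1-|x|^2}{2n}\,\Delta w .$$
Dividing the linear equation for $w$ by the trace of its coefficient matrix gives
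$$\operatorname{tr}(AD^2w)=\tilde g,\qquad\operatorname{tr}A=1,\quad A\ge\kappa I,\quad0\le\tilde g\le g/(n\lambda).$$
It therefore suffices to prove, for $\sigma>p_0$ close to $p_0$, that
$$\int_{B_1}\Delta w\le C\|\tilde g\|_{L^\sigma}. \tag{5.1}$$

**Case $p_0\ge2$.** Here $n\ge3$ and $\kappa<1/n$. We use the following result of Hung and Wu [13, Lemma 2.1 and Proposition 2.3].

> Let $A$ be smooth on $\overline B_1$, with $\operatorname{tr}A=1$ and $A\ge\kappa I$, and let $\max\{2,p_0\}<\sigma<n$. There is $\xi\ge0$ with $\|\xi\|_{L^{\sigma/(\sigma-1)}(B_1)}\le C(n,\kappa,\sigma)$ such that $\int_{B_1}\xi\operatorname{tr}(AD^2v)=\int_{\partial B_1}v_\nu$ for every smooth $v$ vanishing on $\partial B_1$.

Hölder's inequality gives $\int\Delta v\le C\|\operatorname{tr}(AD^2v)\|_{L^\sigma}$. Approximating $w$ in $W^{2,\sigma}$ and mollifying $A$ gives (5.1).

**Case $p_0<2$.** Let $p_0<\sigma<2$. We extend to every dimension an argument that Hung and Wu give for $n=3$. For $H\in S(n)$ put
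$$\tau=\operatorname{tr}H,\qquad\rho=\sqrt{\tfrac n{n-1}}\,\big|H-\tfrac\tau nI\big|,\qquad S(H)=\tau^2-\rho^2,$$
where $|\cdot|$ is the Frobenius norm. Then $S$ is $2n/(n-1)$ times the $2$-Hessian operator, whose ellipticity cone is $\Gamma=\{\tau>\rho\}$. The function $S_+=S\mathbf 1_\Gamma$ is continuous. For smooth $z$ vanishing on $\partial B_1$, integration by parts gives
$$\int_{B_1}S(D^2z)=n\int_{\partial B_1}z_\nu^2 .$$

We claim that every $v\in C^2(\overline B_1)$ vanishing on the boundary satisfies
$$\int_{B_1}S_+(D^2v)\ge n\int_{\partial B_1}(v_\nu^+)^2. \tag{5.2}$$
Take a smooth $\psi>S_+(D^2v)$ on $\overline B_1$. By [7, Theorem 3], there is a smooth $z$ with $S(D^2z)=\psi$, $D^2z\in\Gamma$ and zero boundary values. At an interior maximum of $z-v$ we would have $D^2v\ge D^2z$, and hence $S_+(D^2v)\ge\psi$. So $z\le v$. Also $z\le0$, and therefore $z_\nu\ge v_\nu^+$. Letting $\psi\to S_+(D^2v)$ proves (5.2).

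Apply (5.2) to $v=t(|x|^2-1)/(2n)-w$, where $t>0$. From now on $\tau,\rho$ refer to $D^2w$, and $b=\tau+\rho$. Since $\int_{B_1}\tau=\int_{\partial B_1}w_\nu$,
$$\int_{B_1}\big[S_+(D^2v)+2t\tau-t^2\big]\ge n\int_{\partial B_1}\Big[\big((\tfrac tn-w_\nu)^+\big)^2+\tfrac{2t}nw_\nu-\tfrac{t^2}{n^2}\Big]\ge0 .$$
The integrand on the left equals $2t\tau-t^2$ for $t\le b$, and $\tau^2-\rho^2$ for $t>b$. Its integral against $t^{\sigma-3}\,dt$ over $(0,\infty)$ converges absolutely and equals
$$\frac{2}{\sigma(\sigma-1)(2-\sigma)}\,b^{\sigma-1}(b-\sigma\rho).$$
By Fubini's theorem,
$$\int_{B_1}b^{\sigma-1}(b-\sigma\rho)\ge0. \tag{5.3}$$

The least eigenvalue of $D^2w$ is at least $(\tau-(n-1)\rho)/n$. Hence
$$n\tilde g\ge n\kappa\tau+(1-n\kappa)\big(\tau-(n-1)\rho\big)=b-p_0\rho .$$
Combining this with (5.3) gives $(\sigma-p_0)\int b^\sigma\le n\sigma\int b^{\sigma-1}\tilde g$. Thus $\|b\|_{L^\sigma}\le C\|\tilde g\|_{L^\sigma}$, and (5.1) follows because $0\le\Delta w\le b$.

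### 5.2. Reduction of (1.5) to an estimate with $\|u\|_{L^1}$

Suppose (1.5) holds for some $p>1$. Extend $w\in C_c^2(B_1)$ periodically, apply (1.5) to $r^2w(x/r)$, and let $r\to0$. This gives
$$\|D^2w\|_{L^p}\le C\|\mathcal P^+(D^2w)\|_{L^p}.$$
Take $w=\zeta u$ with a cutoff $0\le\zeta\le1$, and note that
$$|\mathcal P^+(D^2(\zeta u))|\le|\mathcal P^+(D^2u)|+C\big(|D\zeta||Du|+|D^2\zeta||u|\big).$$
By interpolation, for $\frac12\le r<r'\le1$ and some $a=a(n,p)$,
$$\|D^2u\|_{L^p(B_r)}\le\tfrac12\|D^2u\|_{L^p(B_{r'})}+C\|\mathcal P^+(D^2u)\|_{L^p(B_1)}+C(r'-r)^{-a}\|u\|_{L^1(B_1)} .$$
The standard iteration over radii yields
$$\|D^2u\|_{L^p(B_{1/2})}\le C\big(\|u\|_{L^1(B_1)}+\|\mathcal P^+(D^2u)\|_{L^p(B_1)}\big). \tag{5.4}$$
It is therefore enough to disprove (5.4).

### 5.3. Pucci's radial example

Let $\mathcal A=\mathcal A_{\lambda,\Lambda}$. Fix a smooth $\zeta:[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Define a radial function by
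$$u_r(1)=0,\qquad u_r'(s)=-s^{1-n/p_0}\zeta(s/r).$$
For $|x|>r$, the eigenvalues of $D^2u_r$ are $|x|^{-n/p_0}(n/p_0-1,-1,\dots,-1)$. Since $\Lambda-(n-1)\lambda=\Lambda p_0/n$, we get $\mathcal P^+(D^2u_r)=0$ there. Consequently,
$$\|\mathcal P^+(D^2u_r)\|_{L^p}\le Cr^{n/p-n/p_0}.$$
As $r\to0$, the norm $\|u_r\|_{L^1}$ has a finite positive limit. So no $p<p_0$ is admissible, and with §5.1 this proves $p_-=p_0$. Also $\|D^2u_r\|_{L^{p_0}(B_{1/2})}\to\infty$, so (5.4) fails at $p=p_0$.

### 5.4. Failure for every $1<p<p_-$

Let $\mathcal A$ be arbitrary. By Lemma 5.1, there are smooth $g_j>0$ on $\overline B_1$ with $\|g_j\|_{L^p}\to0$ whose solutions of (2.3) satisfy $\int\phi_j=1$. Extend $g_j$ to nonnegative functions in $C_c^\infty(B_2)$, still tending to zero in $L^p$.

For small $r>0$, let $Z=(4r\mathbb Z)^{n-1}\times\{0\}$. Let $U$ be the $Z$-periodic solution of
$$\mathcal P^+(D^2U)=-r^{-2}\sum_{z\in Z}g_j\Big(\frac{x-z}r\Big)\ \text{ in }\{|x_n|<2\},\qquad U=0\ \text{ on }\{|x_n|=2\}.$$
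It exists by Perron's method, with barriers $0$ and $C(4-x_n^2)$. It is $C^2$ in the interior, nonnegative and superharmonic. By comparison, $U\ge\phi_j((\cdot-z)/r)$ in $B_r(z)$.

Write a bar for the average over a period in $x'=(x_1,\dots,x_{n-1})$. Then $\int_{-2}^2\overline U\ge4^{1-n}r$, independently of $j$. Put $u_r=U/\int_{-2}^2\overline U$, and choose $j=j(r)$ so large that
$$\|\mathcal P^+(D^2u_r)\|_{L^p(B_1)}\le1 .$$
The $u_r$ are bounded in $L^1$ on bounded sets. If (5.4) held, periodicity and Jensen's inequality would bound $\overline u_r''$ in $L^p(-\frac14,\frac14)$.

On the other hand, $\mathcal P^+(D^2u_r)=0$ for $2r<|x_n|<2$. Along a sequence $r\to0$, the functions $u_r$ converge locally uniformly in $\{0<|x_n|<2\}$ to a solution independent of $x'$. This limit is affine on each side. Comparison gives $u_r\le C(2-|x_n|)$ for $|x_n|\ge1$, so the limit vanishes at $x_n=\pm2$.

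The functions $\overline u_r$ are concave and nonnegative with integral $1$, hence uniformly bounded. Their limit must therefore be $(2-|x_n|)/4$. Its second derivative is not in $L^p(-\frac14,\frac14)$, a contradiction. This completes the proof of Theorem B. ∎

## 6. Proofs of Theorem C and the corollaries

**Proof of Theorem C.** For $\gamma>0$, consider the bound
$$E(h,Q)\le Cr_Q^{-\gamma}\qquad\text{for all }h\in\mathcal S\text{ and all dyadic }Q\subset Q_0. \tag{6.1}$$
It implies $N_kh\le C2^{\gamma k}$. Lemma 3.1 with $s=2^{\gamma k}$ then gives
$$\omega\big((C+1)2^{\gamma k}\big)\le C'2^{-(1+\gamma)\varepsilon k}.$$
Hence (6.1) implies $p_+\ge\varepsilon(1+\gamma)/\gamma$. By (T1), (6.1) always holds with $\gamma=2$, so $p_+>0$.

It remains to derive (6.1) for every $\gamma>1-\alpha$. The two arguments are of a standard compactness type; compare [19, 20].

*Assume (i).* For $k\ge1$, the sets
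$$\mathcal U_k=\Big\{h\in\mathcal S:\ \max_{r_Q=2^{-k}}E(h,Q)<2^{\gamma k}\Big\}$$
are open and cover the compact set $\mathcal S$. So those with $k\le k_0$ already cover it, for some $k_0$. Put
$$a_j=2^{-\gamma j}\sup_{h\in\mathcal S}\max_{r_Q=2^{-j}}E(h,Q)<\infty .$$
Let $j>k_0$, $r_Q=2^{-j}$, and $h\in\mathcal U_k$ with $k\le k_0$. Rescaling at the ancestor of $Q$ of side $2^{-k}$, with $\tau=2^{\gamma k}$, gives $2^{-\gamma j}E(h,Q)\le a_{j-k}$. Thus $a_j\le\max_{i<j}a_i$, and (6.1) follows.

*Assume (ii).* Suppose (6.1) fails for $\gamma=1-\alpha$. Choose $h_j\in\mathcal S$ and a maximal dyadic cube $Q_j$ with $r_{Q_j}^\gamma E(h_j,Q_j)>j$. By (2.1), its generation $k_j$ tends to infinity. Let $v_j=(h_j)_{Q_j,\tau_j}$ with $\tau_j=E(h_j,Q_j)$, so that $E(v_j,Q_0)=1$.

For $0\le i\le k_j$, the $i$-th ancestor of $Q_j$ gives a rescaled ball $B^i$ of radius $2^iR$ containing $B_{2^{i-1}R}$. These balls are nested. By maximality, there are affine functions $\ell_i$, with $\ell_0=0$, such that
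$$\langle|v_j-\ell_i|\rangle_{B^i}\le2^{(1+\alpha)i}.$$
It follows that $|\ell_{i+1}-\ell_i|(y)\le C2^{\alpha i}(2^i+|y|)$. Summing gives $\langle|v_j|\rangle_{B^i}\le C2^{(1+\alpha)i}$. By (T1) and compactness, a subsequence converges locally uniformly to an entire $\mathcal G$-solution $v$ with $|v(y)|\le C(1+|y|)^{1+\alpha}$ and $E(v,Q_0)=1$. This contradicts (ii).

*The converse.* Choose $n/(1-\alpha)<p<p_+$. Theorem A(a) and Morrey's embedding give (i). For an entire solution with the growth in (ii), the scaled estimate gives
$$\|D^2h\|_{L^p(B_r)}\le Cr^{n/p+\alpha-1}\to0\qquad(r\to\infty).$$
So $h$ is affine. ∎

For the corollaries we use a standard consequence of boundary barriers, stability and uniqueness [5, Chapters 4–5]. If $G_j\to G$ in $\mathcal E$, then the solutions of $G_j(D^2h_j)=0$ in $B_1$ with fixed continuous boundary data converge uniformly to the solution for $G$. Uniqueness also shows that the hypothesis of [15], stated there as the existence of a solution satisfying (1.6), implies ours.

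**Proof of Corollary D.** Let $\mathcal G$ consist of all $G\in\mathcal E$ whose solutions satisfy (1.6). It is invariant under $G\mapsto G_t$, because $h$ solves the equation for $G_t$ exactly when $th$ solves the equation for $G$. It is closed by the fact just stated and weak compactness in $W^{2,q}$. It depends only on $n,\lambda,\Lambda,q,c_e$.

By scaling, all $\mathcal G$-solutions lie in $W^{2,q}_{\rm loc}$. So (1.4) gives $p_+>q$, and we set $\delta_0=\min\{1,p_+-q\}$.

Hypothesis (H) holds with $K=0$, $r_0=1$ and $\beta=2\beta_0$. Indeed, given a ball $B$, choose $B_r(x_0)\subset B$ with $F(\cdot,x_0)\in\mathcal G$ and with $|B\setminus B_r(x_0)|/|B|$ sufficiently small. Take $G=F(\cdot,x_0)$, and use $|F(X,x)-G(X)|\le C\|X\|$ on the remainder. Theorems A and B now apply. ∎

**Proof of Corollary E.** The limit set $\mathcal G$ is a model class. By compactness, for each $\beta>0$ and all sufficiently large $t$, there is $G\in\mathcal G$ with $|F_t-G|\le\beta$ on $\{\|X\|\le1\}$. Equivalently, $|F-G_{1/t}|\le\beta t$ on $\{\|X\|\le t\}$. Thus (H) holds with some $K=K(F,\beta)$, and sufficiency follows from Theorem A.

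Conversely, let $G=\lim F_{t_j}$ with $t_j\to\infty$, and let $h\in C(\overline B_1)$ solve $G(D^2h)=0$. Let $h_j$ solve $F_{t_j}(D^2h_j)=0$ with the same boundary values. Applying the assumed estimate to $t_jh_j$ gives
$$\|h_j\|_{W^{2,p}(B_{1/2})}\le C\big(t_j^{-1}+\|h_j\|_{L^1(B_1)}\big).$$
Hence $h\in W^{2,p}(B_{1/2})$. By scaling, every $\mathcal G$-solution is in $W^{2,p}_{\rm loc}$. ∎
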